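\documentclass[a4paper,10pt]{article}
\usepackage[a4paper,total={16cm,24.7cm}]{geometry}
\usepackage{indentfirst,amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title{Dimension, shape and material of a fractal wire\\ determined from the periods of a single sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This paper solves the inverse problem of the dynamical approach to fractal curves for an arbitrary continuous plane curve made of an unknown material. We prove that the natural periods of one sample satisfy $T_n\asymp n^{-1-1/D}$, where $D$ is the Hausdorff dimension, under two size conditions that require no self-similarity. For every curve and every $n$, the largest $n$-th period over all material distributions is comparable to $R_n/n$, where $R_n$ is the $n$-step divider length. Finally, we apply a small static moment to the free end and attach a sliding mass there. The fundamental period of this oscillator, as a function of the moment and of the position of the mass, determines the curve itself, its bending stiffness and its mass distribution.
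\end{abstract}

\section{Introduction}

An elastic wire bent into a fractal shape carries information about that shape in its vibrations. Bevilacqua, Barros and their collaborators used this observation to define a dynamical dimension through the periods of a sequence of mass--spring oscillators \cite{BB,BBS}. Bevilacqua, Barros and Venturelli \cite{BBV} considered the inverse problem, in which only one sample is given. They proposed three procedures: inscribing a \emph{hidden sequence} of polygons, varying the cross-section, and varying the end mass. The procedures are tested numerically on curves of Koch type. They take the material and the element length as known, and the question of uniqueness when the material is unknown is expressly set aside.

Several other results are close to this problem. Carpinteri, Pugno and Sapora \cite{CPS} found scaling laws in a modal analysis of the von Koch cantilever. Scaling arguments for tortuous chains \cite{KW,WG} lead one to expect about $\omega^{D/(D+1)}$ bending modes below the frequency $\omega$, so we claim no priority for this exponent. For membranes, Ammari, Chow and Han \cite{ACH} recover the Minkowski dimensions of a boundary from Robin eigenvalues. They use a sequence of prefractal domains with known coefficients. The classical uniqueness theory for beams \cite{Barcilon,Gladwell} recovers smooth material coefficients from three spectra when the beam is known to be straight. Chen and Wang \cite{CW}, following Kempf, recover a drum from its spectrum together with all its nonlinear mode couplings. Our last result also draws on nonlinearity, but it observes only the lowest mode.

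We keep the mechanical assumptions of \cite{BBV}, except that the wire may have mass of its own and may undergo finite rotations. It is inextensible, moves in its plane and stores energy only by bending. Gravity and self-contact are ignored. A \emph{curve} is a continuous map $\gamma=x+iy:[0,1]\to\mathbb C$ that is constant on no interval. A \emph{wire} is a curve with two finite measures without atoms on $[0,1]$: the compliance $c$, which has full support, and the mass $m$, which may be zero. For a rectifiable wire, $dc=ds/EI$ and $dm/ds$ is the mass per unit length. We fix units, write $|c|$ and $|m|$ for the totals, and put $S=\sqrt{|c||m|}$. The end $t=0$ is free and the end $t=1$ is clamped.

A real bending moment $f\in L^2(c)$ stores the energy $\frac12\|f\|^2$. It produces the rotation and the position
\begin{equation}\label{eq:config}
\theta(t)=\int_t^1 f\,dc,\qquad \Gamma(t)=\gamma(1)-\int_t^1e^{i\theta(s)}\,d\gamma(s).
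\end{equation}
This is the planar elastica with natural curvature \cite{Antman}, written so that no tangent is needed. Every Stieltjes integral below has a continuous integrand of bounded variation and a continuous integrator. Such integrals are defined by integration by parts and obey $\int\alpha\,d(\int\beta\,dg)=\int\alpha\beta\,dg$.

To first order in $f$, the displacement in \eqref{eq:config} is $iKf$, where
\begin{equation}\label{eq:K}
(Kf)(t)=\int_t^1\bigl(\gamma(t)-\gamma(s)\bigr)f(s)\,dc(s),\qquad K:L^2(c;\mathbb R)\to L^2(m;\mathbb R^2).
\end{equation}
The kinetic energy is $\frac12\|K\dot f\|^2$, so small oscillations obey $K^*K\ddot f+f=0$. The reciprocals of the natural frequencies are therefore the singular values $T_1\ge T_2\ge\cdots$ of $K$. We call them periods, omitting the factor $2\pi$.

Replacing $\gamma$ by $\tilde\gamma$ changes each $T_n$ by at most $2S\|\gamma-\tilde\gamma\|_\infty$. Thus the periods of a fractal wire are the limits of those of its polygonal approximations, with the measures kept fixed. The periods also have the two properties
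\begin{equation}\label{eq:mono}
T_n(ac,bm)=\sqrt{ab}\;T_n(c,m),\qquad T_n(c',m')\le T_n(c,m)\quad\text{if }c'\le c,\ m'\le m.
\end{equation}
The second holds because passing to $c',m'$ amounts to multiplying $K$ on its two sides by the contractions $\sqrt{dm'/dm}$ and $\sqrt{dc'/dc}$. Standard facts on singular values can be found in \cite{GK}.

Three conclusions will be drawn from this model.
\begin{enumerate}
\item The overtones of one undisturbed sample give its Hausdorff dimension for a wide class of curves, with no knowledge of the material constants (Theorem \ref{th:dim}). For finite samples there is an explicit error bound (Proposition \ref{pr:finite}).
\item For every curve, varying the material recovers the divider length at every scale, within absolute constants (Theorem \ref{th:var}).
\item For every wire, the fundamental periods under a small static moment determine the shape, the stiffness and the mass (Theorem \ref{th:unique}). This is our main result. It gives the Hausdorff dimension of every curve and settles the uniqueness question for this experiment. Without the static moment the statement is false (Proposition \ref{pr:nogo}).
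\end{enumerate}

\section{The inverse problem}

We take the three procedures of \cite{BBV} in turn. Section \ref{sec:mass} does not depend on the two sections before it. The notation $u_n\asymp v_n$ means that $u_n/v_n$ stays between two positive constants.

\subsection{The hidden sequence and the overtones}

Consider the polygons inscribed in $\gamma$, and define the \emph{divider length}
\[
R_k=\max_{0\le t_0<\dots<t_k\le1}\ \min_{1\le j\le k}|\gamma(t_j)-\gamma(t_{j-1})|.
\]
It describes the hidden sequence with constant chord. Start at $t=0$ and step repeatedly to the first later point at distance $R$. If $N(R)$ complete steps are made, the curve is cut into at most $N(R)+1$ pieces, each of diameter at most $2R$. Hence $N(R)<k$ when $R>R_k$, and $N(R)\ge k$ when $2R<R_k$.

We will also use
\begin{equation}\label{eq:doubling}
R_{lk}\ge R_k/l\qquad(l=1,2,\dots).
\end{equation}
To see this, project each arc of an optimal polygon onto its chord. Then insert the points where the projection first reaches $1/l,\dots,(l-1)/l$ of the chord.

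The hidden sequence is linked to the overtones by cutting the wire. For a parameter interval $I$, let $K_I$ be the operator \eqref{eq:K} of that piece, clamped at its right end. Put
\[
\bar T_n=(T_1\cdots T_n)^{1/n},\qquad \mathcal N(\omega)=\#\{n:T_n>1/\omega\},
\]
and let $\mathcal N_I$ be the same count for $K_I$. The next two lemmas do not need $c$ to have full support. The first adapts the partition method of Birman and Solomyak \cite{BS} and Weyl's product inequality \cite{GK}.

\begin{lemma}\label{le:cut}
Cut $[0,1]$ into consecutive intervals $I_1,\dots,I_k$, with fundamental periods $\tau_j=\|K_{I_j}\|$. Then
\[
\Bigl|\mathcal N(\omega)-\sum_j\mathcal N_{I_j}(\omega)\Bigr|\le3(k-1),\qquad T_{3k-2}\le\max_j\tau_j,\qquad \bar T_k\ge(\tau_1\cdots\tau_k)^{1/k}.
\]
\end{lemma}

\begin{proof}
For $t\in I_j$,
\[
Kf(t)=K_{I_j}f(t)+\sum_{l>j}\Bigl(\gamma(t)\int_{I_l}f\,dc-\int_{I_l}\gamma f\,dc\Bigr).
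\]
So $K$ differs from $\bigoplus_jK_{I_j}$ by an operator of real rank at most $3(k-1)$. Such a perturbation shifts the indices of the singular values by at most $3(k-1)$. This gives the first two inequalities.

Choose unit vectors $f_j,g_j$ supported in $I_j$ with $\langle K_{I_j}f_j,g_j\rangle=\tau_j$. (If some $\tau_j=0$, the third inequality is trivial.) Since $Kf_l$ vanishes to the right of $I_l$, the matrix $\langle Kf_l,g_j\rangle$ is triangular, with determinant $\tau_1\cdots\tau_k$. It is a compression of $K$, so its singular values are at most $T_1,\dots,T_k$ respectively.
\end{proof}

\begin{lemma}\label{le:gyr}
Let $c=m=\nu$ on $I$, with $\nu(I)>0$. Let $\rho$ be the radius of gyration of this piece, that is, the root mean square distance to its centroid. Then
\[
\nu(I)\rho/\sqrt8\le\|K_I\|\le\nu(I)\rho.
\]
\end{lemma}

\begin{proof}
The squared Hilbert--Schmidt norm of $K_I$ is $\frac12\iint_{I\times I}|\gamma(t)-\gamma(s)|^2\,d\nu\,d\nu=\nu(I)^2\rho^2$. This is the upper bound.

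Put the centroid at the origin. One coordinate, say $x$, has mean square at least $\rho^2/2$. Let $K_x$ be the corresponding component of $K_I$. The operator $K_x-K_x^*$ has kernel $x(t)-x(s)$ on all of $I\times I$, so it maps $1$ to $\nu(I)x$. Hence $2\|K_I\|\ge\nu(I)\rho/\sqrt2$.
\end{proof}

These tools give a bound valid for every wire. We may assume $m\ne0$. Take $R>R_k$ and make the at most $k-1$ cuts of the divider walk. Add $k-1$ cuts that split $\frac12(c/|c|+m/|m|)$ into equal parts. There are at most $2k-1$ pieces, and each satisfies
\[
\|K_I\|\le2R\sqrt{c(I)m(I)}\le2RS/k.
\]
By Lemma \ref{le:cut}, $T_{6k-5}\le2SR_k/k$. Given $n$, choose $k=\lceil n/6\rceil$. Then $R_k\le6R_{6k}\le6R_n$ by \eqref{eq:doubling}, and
\begin{equation}\label{eq:upper}
T_n\le72\,S\,R_n/n\qquad(n\ge1).
\end{equation}

For a matching lower bound the material must be spread over the fractal. We use the following two conditions.
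\begin{itemize}
\item[$(U_p)$] $R_k=O(k^{-1/p})$.
\item[$(F_\alpha)$] There is a measure $\nu\ne0$, with $\nu\le c$ and $\nu\le m$, and a constant $C$ such that $\nu\{t:|\gamma(t)-z|\le r\}\le Cr^\alpha$ for all $z\in\mathbb C$ and $r>0$.
\end{itemize}

\begin{theorem}\label{th:dim}
Suppose that $(F_\alpha)$ and $(U_p)$ hold whenever $0<\alpha<D<p$. Then $D$ is the Hausdorff dimension of the curve, and
\begin{equation}\label{eq:dim}
\lim_{n\to\infty}\frac{\log(T_1/T_n)}{\log n}=1+\frac1D.
\end{equation}
If $(F_D)$ and $(U_D)$ hold, then $T_n\asymp n^{-1-1/D}$.
\end{theorem}

\begin{proof}
Assume $(F_\alpha)$ and $(U_p)$. The dimension is at least $\alpha$ by the mass distribution principle \cite{Falconer}. It is at most $p$ because the divider walk covers the curve by $k$ sets of diameter $O(k^{-1/p})$.

By \eqref{eq:upper} and $n!\ge(n/e)^n$,
\[
T_n\le\bar T_n\le C_1n^{-1-1/p}.
\]
For the lower bound, \eqref{eq:mono} lets us replace $c$ and $m$ by $\nu$. Cut the wire into $k$ pieces of measure $|\nu|/k$, and put $r=(|\nu|/2Ck)^{1/\alpha}$. At least half the measure of each piece lies farther than $r$ from its centroid, so $\rho\ge r/\sqrt2$. The two lemmas give
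\[
\bar T_k\ge|\nu|r/4k=C_2k^{-1-1/\alpha},\qquad C_2>0.
\]
The periods decrease, so $\bar T_{2n}^{\,2n}\le\bar T_n^{\,n}T_n^{\,n}$. Therefore
\[
T_n\ge\bar T_{2n}^{\,2}/\bar T_n\ge C_3n^{-1-2/\alpha+1/p},\qquad C_3>0.
\]
Letting $\alpha,p\to D$ proves \eqref{eq:dim}. Taking $\alpha=p=D$ proves the last statement.
\end{proof}

Only ratios of periods of one sample enter \eqref{eq:dim}. By \eqref{eq:mono}, the overall factors of mass, elastic modulus and cross-section, which shift the dynamical dimension in \cite{BBV}, cancel from these ratios.

The hypotheses are easy to check. Condition $(U_p)$ holds if $\gamma$ is H\"older of order $1/p$, since one of any $k$ parameter gaps is at most $1/k$. Consider a self-similar curve with the open set condition, in its natural parameter. It is H\"older of order $1/D$, and $dt$ satisfies the ball estimate in $(F_D)$ \cite{Hutchinson}. So $T_n\asymp n^{-1-1/D}$ for any $c$ and $m$ whose densities are both positive on a set of positive measure.

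Planar fractional Brownian motion of index $H\in[\frac12,1)$, with $c=m=dt$, is another example. Almost surely it is H\"older of every order below $H$, and $\iint|\gamma(t)-\gamma(s)|^{-\alpha}ds\,dt<\infty$ for $\alpha<1/H$ \cite{Kahane}. Restricting $dt$ to a set where the inner integral is bounded gives $(F_\alpha)$. Thus \eqref{eq:dim} holds with $D=1/H$.

A physical sample is fractal only over a finite range of scales. For such a sample we use the second hidden sequence of \cite{BBV}, whose pieces have equal length along the wire.

\begin{proposition}\label{pr:finite}
Let $c$ and $m$ be positive multiples of $dt$, and let $D\ge1$, $n\ge2$ and $0<a\le b$. Suppose that, for every $k\le n$, the $k$ equal pieces have radii of gyration between $ak^{-1/D}$ and $bk^{-1/D}$. Then
\[
\Bigl|\frac{\log(T_1/\bar T_n)}{\log n}-1-\frac1D\Bigr|\le\frac{\log(189\,b/a)}{\log n}.
\]
\end{proposition}

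\begin{proof}
Put $\beta=1+1/D\le2$. The two lemmas, with $k=\lceil l/3\rceil$, give $T_l\le Sb(3/l)^\beta$ for $l\le n$. Together with their lower bounds this yields
\[
\frac{Sa}{\sqrt8}\,n^{-\beta}\le\bar T_n\le Sb\,(3e)^\beta n^{-\beta},\qquad\frac{Sa}{\sqrt8}\le T_1\le Sb.
\]
Divide, take logarithms, and use $\sqrt8\,(3e)^2<189$.
\end{proof}

This covers all the regular and random triadic samples of \cite{BBV}. Take a Koch polygon of generation $g$ and unit span, with each generator turned to either side. By induction, a piece of level $j\le g$ lies in the disc that has its chord, of length $3^{-j}$, as a diameter. Its first and last quarters are at least $3^{-j-1}$ apart.

For $k\le4^g/8$, choose $j$ with $2k\le4^j<8k$. An interval of length $1/k$ is covered by at most nine consecutive pieces of level $j$. It also contains one such piece, whose quarters each carry at least $1/32$ of the mass of the interval. Hence $3^{-j}/96\le\rho\le9\cdot3^{-j}$. Proposition \ref{pr:finite} therefore applies for $2\le n\le4^g/8$, with $D=\log4/\log3$ and with $b/a$ independent of $g$ and of the orientations.

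Exact self-similarity gives a much sharper law. Let $c=m=dt$, and suppose that $\gamma((j-1+t)/q)=\psi_j(\gamma(t))$ for similarities $\psi_1,\dots,\psi_q$ of ratio $r<1$. Put $\Lambda=q/r$ and $D=\log q/\log(1/r)$. Each of the $q$ pieces has periods $T_n/\Lambda$, so Lemma \ref{le:cut} gives $|\mathcal N(\Lambda\omega)-q\mathcal N(\omega)|\le3(q-1)$. The sequence $q^{-j}\mathcal N(\Lambda^j\omega)$ thus converges, and its limit differs from $\mathcal N(\omega)$ by at most $\sum_{j\ge1}3(q-1)q^{-j}=3$. The limit is multiplied by $q$ when $\omega$ is multiplied by $\Lambda$. Consequently
\begin{equation}\label{eq:weyl}
\bigl|\mathcal N(\omega)-\omega^{D/(D+1)}\,\Pi(\log\omega)\bigr|\le3\qquad\text{for all }\omega>0,
\end{equation}
where $\Pi$ has period $\log\Lambda$. It is positive, because the limit is monotone and the two lemmas show that $\mathcal N$ is unbounded. For the Koch curve, $\Lambda=12$. Formula \eqref{eq:weyl} is a bending analogue of the periodic Weyl law of Kigami and Lapidus \cite{KL}.

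\subsection{Variation of the physical properties of the wire}

Now drop all hypotheses on the curve and let the material vary along it. Let $\Theta_n$ be the supremum of $T_n$ over all wires of shape $\gamma$ with $|c|=|m|=1$. The bound \eqref{eq:upper} turns out to have the right order for every curve and every $n$.

\begin{theorem}\label{th:var}
For every curve and every $n\ge1$,
\[
\frac{R_n}{8n}\le\Theta_n\le\frac{72R_n}{n}.
\]
Moreover, there is one probability measure $\nu$ such that the wire $(\gamma,\nu,\nu)$ satisfies, for all $n$,
\begin{equation}\label{eq:one}
T_n\ge\frac{R_n}{36\,n\,(3+\log_2n)^2}.
\end{equation}
\end{theorem}

\begin{proof}
Only the lower bounds remain to be proved. Let $p_j=\gamma(t_j)$, $0\le j\le n$, be the vertices of a polygon that attains $R_n$. First concentrate mass and compliance $w=1/(n+1)$ at each vertex. For moments $f_1,\dots,f_n$ put
\[
u_j=w\sum_{l>j}(p_j-p_l)f_l,\qquad\theta_j=w\sum_{l\ge j}f_l,\qquad\theta_{n+1}=0.
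\]
For $1\le j\le n$ we have $u_{j-1}-u_j=(p_{j-1}-p_j)\theta_j$ and $wf_j=\theta_j-\theta_{j+1}$. In Euclidean norms,
\[
w|f|\le2|\theta|\le4|u|/R_n.
\]
So the $n$-th singular value of this discrete system is at least $wR_n/4\ge R_n/8n$.

To return to measures without atoms, let $\phi_0$ be the step function that takes the values $t_0,\dots,t_n$ on consecutive intervals of length $w$. It is an almost everywhere limit of increasing homeomorphisms $\phi$ of $[0,1]$. Let $\nu_\phi$ be the image of $dt$ under $\phi$. The wires $(\gamma,\nu_\phi,\nu_\phi)$ and $(\gamma\circ\phi,dt,dt)$ have the same periods. By bounded convergence, the operators of the latter tend in Hilbert--Schmidt norm to the operator \eqref{eq:K} of $\gamma\circ\phi_0$. On step functions, that operator is the discrete system above. This proves $\Theta_n\ge R_n/8n$. It also provides probability measures $\nu_n$, of full support and without atoms, such that $T_n(\nu_n,\nu_n)\ge R_n/9n$.

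Finally, put
\[
\nu=\sum_{j\ge0}\frac{\nu_{2^j}}{(j+1)(j+2)}.
\]
Given $n$, choose $j$ with $n\le2^j<2n$. By \eqref{eq:mono} and \eqref{eq:doubling},
\[
T_n\ge T_{2^j}\ge\frac{R_{2^j}}{9\cdot2^j(j+1)(j+2)}\ge\frac{R_n}{36\,n\,(3+\log_2n)^2}.\qedhere
\]
\end{proof}

The upper and lower limits of $\log n/\log(1/R_n)$ are the upper and lower divider dimensions of the curve (see \cite{Tricot} for the divider method). By \eqref{eq:upper}, the corresponding limits of $\log n/\log(1/nT_n)$ never exceed them. By \eqref{eq:one}, a single material distribution attains both. The divider dimension is therefore the largest dimension that the overtones of a given shape can display.

It can be larger than the Hausdorff dimension. For $p>1$, take the spiral $\varphi^{-1/p}e^{i\varphi}$, $\varphi\ge\pi$, together with its centre. Its Hausdorff dimension is $1$. The points $\varphi=\pi,2\pi,\dots,(k+1)\pi$ show that $R_k\ge((k+1)\pi)^{-1/p}$, so its divider dimensions are at least $p$. Thus \eqref{eq:dim} cannot give the Hausdorff dimension of all wires, and we turn to a different measurement.

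\subsection{Variation of the end mass under a static moment}\label{sec:mass}

From now on the parameter is the compliance measured from the free end. Thus $t\in[0,L]$, where $L=|c|$, and $dc=dt$. We put the origin at the free end, so that $\gamma(0)=0$. The function $\gamma(t)$ then contains both the shape and the stiffness. For a rectifiable wire, $EI=ds/dt$.

Consider first the oscillator of \cite{BBV}, a massless spring with a body at its free end. The small motions of the body depend on $f$ only through $\int f\,dt$, $\int xf\,dt$ and $\int yf\,dt$. Its periods therefore depend on the wire only through the Gram matrix of $1,x,y$.

\begin{proposition}\label{pr:nogo}
Let $m=0$, and suppose that no nonzero polynomial of degree at most two vanishes on $\gamma$. Let $\tilde\gamma$ be any curve with the same ends that is sufficiently close to $\gamma$ in the uniform norm. Then $\tilde\gamma$ admits a compliance for which the two springs have the same periods with every end body.
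\end{proposition}

\begin{proof}
Let $P_1,\dots,P_6$ be the monomials of degree at most two in $x$ and $y$. We seek $d\tilde c=(1+\sum_l\varepsilon_lP_l(\tilde\gamma))\,dt$ such that $\int P_j(\tilde\gamma)\,d\tilde c=\int P_j(\gamma)\,dt$ for all $j$. This is a linear system for the $\varepsilon_l$. As $\tilde\gamma\to\gamma$, its right side tends to zero and its matrix tends to the Gram matrix of the $P_j(\gamma)$, which is invertible. So there is a solution that tends to zero, and $\tilde c$ has a positive density.
\end{proof}

The curves $\tilde\gamma$ include polygons and curves of every Hausdorff dimension in $[1,2]$. Varying the end mass therefore cannot identify the dimension of an unknown spring. The procedure in \cite[Section 2.3]{BBV} relies on knowing the stiffness and the element length beforehand.

A static moment removes this obstruction. Fix a massless rigid arm to the free end, along the real axis, and place a known mass $m_0>0$ on it at position $h$. Apply a constant moment $M$ to the free end. Since $\theta(0)=\int f\,dt$, the total potential energy is
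\[
\tfrac12\|f\|^2-M\theta(0)=\tfrac12\|f-M\|^2-\tfrac12M^2L.
\]
The unique equilibrium is the classical state of pure bending, $f\equiv M$ and $\theta(t)=M(L-t)$. It is stable. By \eqref{eq:config}, in axes that move with the arm, its shape is
\begin{equation}\label{eq:gM}
\gamma_M(t)=x_M(t)+iy_M(t)=\int_0^te^{-iMs}\,d\gamma(s).
\end{equation}

A perturbation $f=M+g$ adds the potential energy $\frac12\|g\|^2$. To first order it displaces the wire by $iK_Mg$, where $K_M$ is the operator \eqref{eq:K} of $\gamma_M$. It displaces the mass by $i\int(h-\gamma_M)g\,dt$. Write $\xi\otimes\xi$ for the operator $g\mapsto\langle g,\xi\rangle\xi$. The squared fundamental period $T(M,h)^2$ is then the largest eigenvalue of
\begin{equation}\label{eq:A}
A=m_0\,(h-x_M)\otimes(h-x_M)+B,\qquad B=K_M^*K_M+m_0\,y_M\otimes y_M.
\end{equation}

Fix $M_*>0$, as small as desired, and put
\[
d=(1+M_*L)\diam\gamma,\qquad h_*=d\,\Bigl(1+\sqrt{1+|m|/m_0}\Bigr).
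\]
Integration by parts in \eqref{eq:gM} shows that $\diam\gamma_M\le d$ for $|M|\le M_*$.

\begin{theorem}\label{th:unique}
Consider two wires. Let $\mathcal M\subset[-M_*,M_*]$ be an infinite set of moments. Let $\mathcal H$ be an infinite set of positions whose infimum exceeds $h_*$ for both wires. If the fundamental periods $T(M,h)$ agree on $\mathcal M\times\mathcal H$, then the wires have the same total compliance $L$, the same curve $\gamma:[0,L]\to\mathbb C$ and the same mass distribution $m$.
\end{theorem}

No prior bound on the wires is needed if $\mathcal H$ is a sequence tending to infinity, since finitely many terms may be discarded.

\begin{proof}
\emph{Step 1: the dependence on $h$.} Fix $M\in\mathcal M$ and put $\xi=h-x_M$. For $|h|>h_*$, the first two eigenvalues of $A$ satisfy
\[
\lambda_1\ge m_0\|\xi\|^2\ge m_0L(|h|-d)^2>d^2L\,(|m|+m_0)\ge\|B\|\ge\lambda_2.
\]
With $\varepsilon=1/h$, the operator
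\[
\varepsilon^2A=m_0(1-\varepsilon x_M)\otimes(1-\varepsilon x_M)+\varepsilon^2B
\]
is a polynomial in $\varepsilon$. Its largest eigenvalue is simple for all $|\varepsilon|<1/h_*$, including $\varepsilon=0$. That eigenvalue is therefore real analytic on this interval \cite[Chapter VII]{Kato}. The numbers $1/h$, $h\in\mathcal H$, accumulate inside the interval of each wire. So the periods of the two wires agree for all large $h$.

First-order perturbation of the rank-one operator $m_0\,\xi\otimes\xi$ gives
\[
\lambda_1=m_0\|\xi\|^2+\langle B\xi,\xi\rangle/\|\xi\|^2+O(h^{-2}).
\]
Hence
\begin{equation}\label{eq:exp}
T(M,h)^2=m_0Lh^2-2m_0X(M)\,h+Y(M)+O(1/h),
\end{equation}
where
\begin{equation}\label{eq:XY}
X(M)=\int_0^Lx_M\,dt,\qquad Y(M)=m_0\|x_M\|^2+\frac{m_0}{L}\Bigl(\int_0^Ly_M\,dt\Bigr)^2+\frac{\|K_M1\|^2}{L}.
\end{equation}
The two wires thus have the same $L$, and the same $X(M)$ and $Y(M)$ for $M\in\mathcal M$.

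\emph{Step 2: shape and stiffness.} Define the continuous function $G$ by the first of the formulas
\begin{equation}\label{eq:G}
G(t)=\int_0^t(L-s)\,d\gamma(s),\qquad\gamma(t)=\int_0^t\frac{dG(s)}{L-s}.
\end{equation}
The second follows for $t<L$. It shows that $G$ determines $\gamma$, and that $G$ is constant on no interval. By \eqref{eq:gM} and integration by parts,
\[
\int_0^L\gamma_M\,dt=\int_0^Le^{-iMs}\,dG(s).
\]
The data give only the real part of this integral. That is enough, because $dG$ is carried by one side of the origin. Extend $G$ to $[-L,L]$ by $G(-t)=-\overline{G(t)}$. Then, for real $M$,
\[
2X(M)=\int_{-L}^Le^{-iMs}\,dG(s).
\]
The right side is entire in $M$, and $\mathcal M$ has an accumulation point. So the two wires have the same $X(M)$ for all real $M$.

The continuous function $G(t)-X(0)t/L$ vanishes at $0$ and takes equal values at $\pm L$. For $j\ne0$, integration by parts shows that its $j$-th Fourier coefficient on $[-L,L]$ is $X(\pi j/L)/(i\pi j)$. By Fej\'er's theorem, uniformly on $[0,L]$,
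\begin{equation}\label{eq:inv}
G(t)=\frac{X(0)\,t}{L}+\lim_{J\to\infty}\sum_{0<|j|<J}\Bigl(1-\frac{|j|}{J}\Bigr)X\Bigl(\frac{\pi j}{L}\Bigr)\frac{e^{i\pi jt/L}-1}{i\pi j}.
\end{equation}
Hence the wires have the same $G$, and by \eqref{eq:G} the same $\gamma$.

\emph{Step 3: mass.} Since $\gamma_M$ is now common to both wires, \eqref{eq:XY} shows that they have the same $\|K_M1\|^2$ for $M\in\mathcal M$. Integration by parts gives
\[
(K_M1)(t)=-\int_t^Le^{-iMs}\,dG(s).
\]
Let $\mu$ be the difference of the two mass distributions. Then
\begin{equation}\label{eq:auto}
\int_0^L\Bigl[\int_t^L\!\!\int_t^Le^{-iM(s-r)}\,dG(s)\,d\overline{G(r)}\Bigr]d\mu(t)=0
\end{equation}
for $M\in\mathcal M$. The left side is entire in $M$, so \eqref{eq:auto} holds for all $M$.

Integration by parts turns the bracket into ordinary integrals and boundary terms. These are $O((1+|M|)^2)$ for real $M$, uniformly in $t$. We may therefore integrate \eqref{eq:auto} against a Schwartz function of $M$ and apply Fubini's theorem. This replaces $e^{-iM(s-r)}$ by $\phi(s-r)$, for any $\phi\in C_c^\infty(\mathbb R)$.

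Take $\phi$ supported in $(0,\infty)$. If $s\le t\le r$, then $\phi(s-r)=0$. So the innermost integral equals
\[
\psi(r)=\int_0^L\phi(s-r)\,dG(s),
\]
which is smooth and does not depend on $t$. Put $w(t)=\mu([0,t])$ and $W(t)=\int_0^tw\,d\overline G$. Integrating by parts in $t$, we obtain
\begin{equation}\label{eq:conv}
0=\int_0^L\Bigl[\int_t^L\psi\,d\overline G\Bigr]dw(t)=\int_0^L\psi\,dW.
\end{equation}

Let $u$ and $v$ be the distributions given by integration over $[0,L]$ against $dG$ and $dW$. Let $\check v$ be the reflection of $v$ in the origin. Equation \eqref{eq:conv} says that $u*\check v$ vanishes on $(0,\infty)$. Titchmarsh's theorem of supports \cite[Theorem 4.3.3]{Hormander} states that, for distributions of compact support, the convex hull of the support of a convolution is the sum of the convex hulls of the supports.

Now $\max\supp u=L$, because $G$ is constant on no interval. If $W$ were not identically zero, we would have $\min\supp v<L$, and so
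\[
\max\supp(u*\check v)=L-\min\supp v>0.
\]
This is a contradiction, so $W\equiv0$. On any closed interval where $w$ has no zero, it would follow that $d\overline G=w^{-1}dW=0$, which is impossible. Since $w$ is continuous, $w\equiv0$. Thus $\mu=0$.
\end{proof}

The proof explains the role of the static moment. It turns each element through an angle proportional to $t$, so it selects one Fourier component of the curve. The unloaded oscillator corresponds to $M=0$ only.

Equations \eqref{eq:exp}, \eqref{eq:inv} and \eqref{eq:G} give an explicit reconstruction of the shape. Passing from small moments to large ones uses analytic continuation, and we claim no stability for that step. It is not needed if the moments $\pi j/L$ are applied directly. In that case, with $L$ known, errors of at most $\delta$ in the values of $X$ change the $J$-th approximation in \eqref{eq:inv} by at most
\[
\delta\Bigl(1+\frac4\pi\sum_{j=1}^{J-1}\frac{1-j/J}{j}\Bigr)\le\delta\Bigl(1+\frac4\pi\log J\Bigr).
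\]
A long arm can also be avoided if the overtones are recorded. Taking the trace in \eqref{eq:A} gives, for every $h$,
\[
\sum_nT_n(M,-h)^2-\sum_nT_n(M,h)^2=4m_0h\,X(M).
\]
Two opposite positions of the mass then suffice for the shape and the stiffness.

\section{Conclusion}

Within the bending model, one sample contains all the information sought by the dynamical approach. Its overtones encode the hidden sequence, so the polygons of that sequence need not be built. They give the Hausdorff dimension under the conditions of Theorem \ref{th:dim}. For an arbitrary curve, the largest dimension they can display is the divider dimension.

With a static moment and a sliding mass, the fundamental period determines the whole wire. This requires no rectifiability, no self-similarity and no knowledge of the material. Every dimension of the curve is then determined, as is the orientation of each generator in a random triadic sample. The geometry is separated from the bending stiffness and from the mass. The factors $E$ and $I$ cannot be separated from each other, since only their product enters the model.

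Two questions remain open here. Proposition \ref{pr:nogo} concerns massless springs, and we have not decided whether the end response of a heavy fractal wire determines its shape without a static moment. Also, the error bound of Proposition \ref{pr:finite} decays only logarithmically, and we have not determined the best accuracy obtainable from a given number of modes.

\end{document}
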